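# The advection–selection equation in any dimension: saddles, cycles, chaotic sets and ties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behaviour of the advection–selection equation in any dimension, for $C^2$ drifts satisfying Axiom A and strong transversality. Selection maximises a topological pressure over the basic sets of the drift. Among the maximisers, the survivors are exactly the endpoints of the longest heteroclinic chains. The solution approaches a combination of eigenmeasures carried by their unstable sets. This answers, for such drifts, the questions of Guilberteau, Pouchol and Pouradier Duteil on higher dimensions, saddle points, ties and equality cases. An example shows that transversality cannot be dropped.

## 1. Introduction and results

Consider
$$\partial_tn+\nabla\cdot(fn)=(r(x)-\rho(t))\,n,\qquad \rho(t)=\int_{\mathbb R^d}n(t,x)\,dx,\qquad n(0)=n^0 .$$
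Throughout, $f$ is $C^2$ and globally Lipschitz, with flow $\phi_t$. The function $r$ is locally Hölder and bounded above. The datum $n^0\ge0$ is continuous, compactly supported and nonzero.

Write $S_t\psi=\int_0^t\psi\circ\phi_s\,ds$. For a measure $\nu$, let $|\nu|$ be its mass and put $\mathcal L_t\nu=(\phi_t)_*(e^{S_tr}\nu)$. Characteristics give $n(t)=e^{-\int_0^t\rho}\mathcal L_tn^0$. Taking masses and integrating in time,
$$n(t)=\frac{\mathcal L_tn^0}{1+\int_0^t|\mathcal L_sn^0|\,ds},\qquad \int_0^t\rho=\log\Big(1+\int_0^t|\mathcal L_sn^0|\,ds\Big).\tag{1}$$
Limits of finite measures are tested against bounded continuous functions.

### 1.1 Previous results

The best results I know for this equation are those of Guilberteau, Pouchol and Pouradier Duteil [GPP]. Their general theorem (Proposition 10) treats $d=1$ and finitely many hyperbolic zeros of $f$. It compares $r(q)$ at the stable zeros $q$ with $r(p)-f'(p)$ at the unstable zeros $p$, and assumes that the maximum is attained **once**. The limit is then a Dirac mass or an $L^1$ function.

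For $d\ge2$ they identify the limit only for a globally attracting equilibrium. They leave open ties, equality cases and higher dimensions, in particular planar competitive or cooperative systems with a saddle.

There is related work on linear evolutions such as $\mathcal L_t$.

- Near **one** basic set, the exponential growth rate is a pressure [BR, K]. Spectral theories exist for maps [GL] and for $C^\infty$ flows [DG, Hu].
- Dang and Rivière compute the resonances of linearisable $C^\infty$ Morse–Smale flows, and expand correlations for gradient flows [DR1, DR2].
- Meddane [Me] continues the resolvent meromorphically for $C^\infty$ Axiom A flows with strong transversality.

To my knowledge, the global weighted asymptotics in Theorem 1(ii) are new even for smooth Axiom A flows.

### 1.2 Hypotheses

A *basic set* is a hyperbolic equilibrium, or a compact, locally maximal, transitive hyperbolic set without equilibria. The second kind includes hyperbolic periodic orbits, horseshoes and hyperbolic attractors.

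Let $W^s(\Lambda)$ and $W^u(\Lambda)$ be the sets of points converging to $\Lambda$ in forward and backward time. For $z\in\Lambda$, let $W^s(z)$ and $W^u(z)$ be the strong leaves, and $W^{cs}(z)=\bigcup_tW^s(\phi_tz)$. The tangent spaces to the leaves $W^u$ and $W^{cs}$ are denoted $E^u$ and $E^{cs}$.

**(H1)** There are finitely many disjoint basic sets $\Lambda_i$ with $\mathbb R^d=W^s(\infty)\sqcup\bigsqcup_iW^s(\Lambda_i)$. Here $W^s(\infty)$ is open, possibly empty, and $|\phi_t|\to\infty$ locally uniformly on it.

**(H2)** Write $i\to j$ if $W^u(\Lambda_i)\setminus\Lambda_i$ meets $W^s(\Lambda_j)$. This graph has no cycles or loops.

**(H3)** $E^u(x)+E^{cs}(x)=\mathbb R^d$ for all $x\in W^u(\Lambda_i)\cap W^s(\Lambda_j)$.

**(H4)** Let $I$ be the set of $i$ such that $n^0>0$ somewhere on $W^s(\Lambda_i)$. For $i\notin I$, the support of $n^0$ misses $W^s(\Lambda_i)$.

Conditions (H1)–(H3) are Smale's conditions for structural stability, with infinity allowed as an extra sink. Condition (H4) holds, for instance, if $n^0$ is positive at one point of each basic set. Some such condition is needed, because the order of vanishing of $n^0$ matters [GPP, Proposition 9].

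On $W^u(\Lambda_i)$ define
$$V=r-\tfrac d{dt}\big|_{t=0}\log|\det(D\phi_t|_{E^u})|,\qquad \Delta(y,x)=\exp\int_0^\infty\big[V(\phi_{-s}x)-V(\phi_{-s}y)\big]ds\quad(x\in W^u(y)).$$
Let $P_i=\sup_m\{h(m)+\int V\,dm\}$ be the pressure of $V$ on $\Lambda_i$. The supremum is over invariant probabilities, and $h$ is entropy. For an equilibrium $p$,
$$P_i=r(p)-\sum_{\lambda\in\operatorname{spec}Df(p)}(\operatorname{Re}\lambda)_+,\tag{2}$$
with eigenvalues counted with multiplicity. In that case we also put $\mu_p=\Delta(p,\cdot)\,\mathrm{vol}_{W^u(p)}$. This is a Dirac mass for a sink, a density for a repelling equilibrium, and a singular non-atomic measure for a saddle.

Let $P=\max_{i\in I}P_i$, and call $i\in I$ *critical* if $P_i=P$. Let $k$ be the largest length of a chain $i_1\to\dots\to i_k$ of critical indices. The last elements of the chains of length $k$ are the **winners**. Set $r_\infty=\limsup_{|x|\to\infty}r(x)$ if $W^s(\infty)\neq\emptyset$, and $r_\infty=-\infty$ otherwise.

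By Bowen's alternative [B], each $\Lambda_i$ is either topologically mixing or *cyclic*: the suspension of a mixing map with constant return time $\tau_i$. Equilibria are mixing and periodic orbits are cyclic. Let $\mathbb T_i$ be a point in the first case and $\mathbb R/\tau_i\mathbb Z$ in the second. There is a continuous phase $\vartheta:\Lambda_i\to\mathbb T_i$ with $\vartheta\circ\phi_t=\vartheta+t$. We extend it to $W^u(\Lambda_i)$ as a constant on each strong unstable leaf.

### 1.3 New results

**Theorem 1.** *Assume (H1)–(H4) and $P>r_\infty$. Let $\mathbb T$ be the disjoint union of the $\mathbb T_j$ over the winners $j$.*

*(i) Each winner $j$ has a continuous family of finite nonzero measures $\mu^\theta$, $\theta\in\mathbb T_j$, independent of $n^0$. The measure $\mu^\theta$ is carried by $W^u(\Lambda_j)\cap\{\vartheta=\theta\}$, and $\mathcal L_t\mu^\theta=e^{Pt}\mu^{\theta+t}$. For an equilibrium $p$, it equals $\mu_p$.*

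*(ii) There is a finite measure $b$ on $\mathbb T$, with $b(\mathbb T_j)>0$ for every winner, such that*
$$t^{1-k}e^{-Pt}\mathcal L_tn^0-M_t\longrightarrow0,\qquad M_t=\int_{\mathbb T}\mu^{\theta+t}\,b(d\theta).$$

*(iii) If $P\le0$, then $\rho\to0$. If $P>0$, then*
$$n(t)-\frac{M_t}{\int_0^\infty e^{-Ps}|M_{t-s}|\,ds}\longrightarrow0,\qquad \int_0^t\rho=Pt+(k-1)\log t+O(1).$$

*(iv) If $P>0$ and no winner is cyclic, then $\rho\to P$ and $n(t)$ converges to a combination of the winners' measures with strictly positive coefficients. If moreover all winners are repelling equilibria, the convergence holds in $L^1$.*

Thus the solution is always asymptotically stationary, periodic or quasi-periodic. No linearisation, non-resonance or uniqueness of the maximiser is assumed.

In dimension one all weights are explicit. The next result contains [GPP, Propositions 6–8 and 10] and adds every tie and equality case.

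**Corollary 2.** *Let $d=1$, $r>0$ and $r\to0$ at infinity. Suppose $f$ has a finite nonzero number of zeros, all hyperbolic, and $n^0>0$ at the unstable ones. For critical unstable zeros $p$ and critical stable zeros $q$, put*
$$\bar n_p(x)=\mathbf 1_{W^u(p)}\exp\int_p^x\frac{r-f'-P}f,\qquad \ell_q(x)=\mathbf 1_{W^s(q)}\exp\int_x^q\frac{r-P}f .$$
*If $P\le0$, then $\rho\to0$. If $P>0$, then $n(t)\to P\mu/|\mu|$, with $\mu$ as follows.*

- *If no critical $p$ is adjacent to a critical $q$, then $\mu=\sum_pn^0(p)\,\bar n_p+\sum_q\big(\int n^0\ell_q\big)\delta_q$.*
- *Otherwise $\mu=\sum n^0(p)\,c_{pq}\,\delta_q$, summed over adjacent critical pairs. Here $c_{pq}$ is the constant value of $\bar n_p\ell_q|f|$ between $p$ and $q$.*

The next result treats the toggle switches singled out in [GPP].

**Corollary 3.** *Let $f$ be a planar cooperative or competitive field with bounded forward orbits and finitely many equilibria, all hyperbolic. Assume $\partial_2f_1\,\partial_1f_2\neq0$ at the saddles, $r>0$, and $n^0>0$ at the equilibria. Then $\rho$ tends to the maximum of (2), and $n(t)$ tends to a positive combination of the winners' measures $\mu_p$. If the only winner is a saddle, the limit is carried by its unstable curve and has a positive density with respect to arc length.*

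Section 5 also shows that the theorem fails without (H3). Non-hyperbolic equilibria, the remaining open case listed in [GPP], are not treated here.

The proof uses Margulis' thickening argument [Ma] and a variant of Dolgopyat's standard pairs [D]. The role of longest chains parallels Rothblum's index theorem for reducible nonnegative matrices [Ro]. The main step is to describe the mass leaving a basic set in a topology strong enough to serve as initial data for the next one.

## 2. Standard facts and a counting lemma

In Sections 2 and 3 we fix a basic set $\Lambda$ with $u=\dim E^u$, and subtract a constant from $r$ so that its pressure is $0$. Zero-dimensional volume means counting measure. We write $W^*_\delta(z)$ for the open $\delta$-ball in a leaf.

Constants $C,\lambda>0$ may change from line to line. In geometric estimates they do not depend on the small scales. We take $\delta$ so small that all local statements hold at scale $C\delta$.

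Facts (F1)–(F3) are standard hyperbolic theory; see [FH, BR] and [C, §2].

**(F1) Local leaves.** They depend continuously on $z\in\Lambda$ in the $C^1$ topology. Local stable leaves contract exponentially forwards, and local unstable leaves backwards. Local weak stable leaves are expanded forwards by at most a constant factor. For close $z,z'\in\Lambda$, the set $W^u_\delta(z)\cap W^{cs}_\delta(z')$ is a single point of $\Lambda$, within $C|z-z'|$ of both.

**(F2) Asymptotic phase.** Given $\epsilon>0$, a point whose forward orbit stays close enough to $\Lambda$ lies in $W^s_\epsilon(z)$ for some $z\in\Lambda$. The same holds backwards with $W^u_\epsilon$.

**(F3) Cones.** Let $\hat\phi_t(x,E)=(\phi_tx,D\phi_tE)$ act on pairs of a point and a $u$-plane, and let $\hat\Lambda=\{(z,E^u(z)):z\in\Lambda\}$.

- If $x\in W^s(\Lambda)$ and $E\oplus E^{cs}(x)=\mathbb R^d$, then $\hat\phi_t(x,E)\to\hat\Lambda$.
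- An orbit starting close enough to $\hat\Lambda$ stays in a prescribed neighbourhood of $\hat\Lambda$ while its base point stays close enough to $\Lambda$. During that time, vectors in its plane expand exponentially.
- Two orbit segments near $\hat\Lambda$ with close base points satisfy
$$\operatorname{dist}(E_t,E'_t)\le Ce^{-\lambda t}+C\int_0^te^{-\lambda(t-s)}|x_s-x_s'|\,ds.$$

**(F4) Leaf measures** [Ha, C]. The Hölder function $V|_\Lambda$ has a unique equilibrium state $m$, which has full support. There are measures $m^u$ on the sets $W^u(z)\cap\Lambda$, finite and positive on each $W^u_\epsilon(z)\cap\Lambda$, with
$$(\phi_t)_*m^u=e^{(S_tV)\circ\phi_{-t}}\,m^u.$$
The Jacobian of the weak stable holonomy between two local unstable leaves tends uniformly to $1$ as the leaves approach each other. In a product box, the unstable conditional measures of $m$ are equivalent to $m^u$.

**(F5) Mixing** [BR, FH, Ru]. If $\Lambda$ is mixing, so is $m$. If $\Lambda$ is cyclic, $m$ is the suspension of a mixing measure. So the conditional probabilities $m^\theta$ on $\{\vartheta=\theta\}$ are continuous in $\theta$, and for $\Phi\in L^1(m)$ and $\Psi\in C(\Lambda)$,
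$$\int\Phi\cdot\Psi\circ\phi_t\,dm-\int\Phi(z)\,m^{\vartheta(z)+t}(\Psi)\,dm(z)\to0.$$

For equilibria and periodic orbits, (F4) and (F5) are elementary, with each $m^u$ a point mass.

For $q\in\Lambda$ put $B_q=W^{cs}_\delta(q)\cap\Lambda$. Functions on $B_q$ are extended by zero.

**Lemma 4.** *There is a vaguely continuous family of Radon measures $\beta_q^\theta$ on $B_q$, carried by $\{\vartheta=\theta\}$, whose average over $\theta$ has full support, with the following property.*

*Let $p\in\Lambda$ and $A=W^u_{\delta'}(p)\cap\Lambda$ with $\delta'\le\delta$. Let $G\in C_c(A)$, $a\in C_c(B_q)$ and $\sigma\in C(\bar A,[-\delta,\delta])$. Then*
$$\sum_{z\in A}G(z)\,e^{S_{t+\sigma(z)}V(z)}\,a(\phi_{t+\sigma(z)}z)-\int G(z)\,\beta_q^{\vartheta(p)+\sigma(z)+t}(a)\,dm^u(z)\to0 .$$
*This remains true if $G$ and $\sigma$ are perturbed in the sum by uniformly vanishing amounts. Also, for large $t$,*
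$$\sum_{z\in A:\ \phi_tz\in W^{cs}_{C\delta}(q)}e^{S_tV(z)}=O(1).\tag{3}$$

*Proof.* We first show that, for $\Psi\in C(\Lambda)$,
$$\int G\cdot\Psi\circ\phi_t\,dm^u-m^u(G)\,m^{\vartheta(p)+t}(\Psi)\to0.\tag{4}$$
Transport $G$ by holonomy to the local unstable leaves through the points of $W^{cs}_\epsilon(p)\cap\Lambda$. Average the resulting measures $Gm^u$ using the normalised transversal factor of $m$. By (F4), the average is $\Phi m$ for some $\Phi\in L^1(m)$.

As $\epsilon\to0$, points related by this holonomy remain uniformly close for all $t\ge0$, their phases are close, and the Jacobian tends to $1$. So the two terms of (F5) approximate those of (4) uniformly in $t\ge0$. This proves (4).

The sets $W^u_\delta(y)\cap\Lambda$, $y\in B_q$, partition an open subset of $\Lambda$. Let $w(y,x)=(\delta/2-d^u(y,x))_+$, where $d^u$ is leaf distance. Define
$$\Psi_a(x)=\frac{a(y)\,w(y,x)}{\int w(y,\cdot)\Delta(y,\cdot)\,dm^u}\qquad(x\in W^u_\delta(y)\cap\Lambda),$$
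and $\Psi_a=0$ elsewhere. By (F4), $\Psi_a$ is continuous. Put $\beta^\theta_q(a)=m^\theta(\Psi_a)$. The continuity and support properties follow from those of $m^\theta$ and $m$.

Split the integral in (4), with $\Psi=\Psi_a$, into the sets $\phi_{-t}W^u_\delta(\phi_tz)$ with $\phi_tz\in B_q$. They are exponentially small. For $y=\phi_tz$ and $x\in W^u_\delta(y)\cap\Lambda$, Hölder continuity gives uniformly
$$e^{S_tV(\phi_{-t}x)}=e^{S_tV(z)}\Delta(y,x)(1+o(1)).$$
So (F4) yields
$$\int G\cdot\Psi_a\circ\phi_t\,dm^u=\sum_z\big(G(z)+o(1)\big)e^{S_tV(z)}a(\phi_tz),$$
where only points $z$ near $\operatorname{supp}G$ occur. The left side is bounded. Using larger discs, and nonnegative $G$ and $a$ equal to $1$ on the discs in (3), we obtain (3). The errors therefore sum to $o(1)$, and (4) proves the lemma for constant $\sigma$.

Finally, $a$ is uniformly continuous along orbits. So a small uniform change of $G$ or $\sigma$ changes each term by a small multiple of $e^{S_tV(z)}$, and by (3) it changes the sum little. This gives the perturbation statement. With a fine partition of unity on $A$, it also reduces general $\sigma$ to constant $\sigma$. ∎

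## 3. Passage near one basic set

Let $Q$ be the closed unit ball of a Euclidean space of any dimension. A **patch** is a pair $\nu=(\gamma,g)$, where $\gamma\in C^1(Q,\mathbb R^d)$ and $g\ge0$ is continuous and supported in $\frac12Q$. We also write $\nu$ for the measure $\gamma_*(g\,d\xi)$, and put $\nu^+=\gamma(\{g>0\})$. Patches on the same $Q$ carry the $C^1\times C^0$ metric.

A patch is **transverse** if $\operatorname{Im}D\gamma(\xi)+E^{cs}(\gamma(\xi))=\mathbb R^d$ whenever $\gamma(\xi)\notin W^s(\infty)$. The datum $n^0$ is a transverse patch. By (H3), so is any patch parametrising a full-dimensional disc in a strong unstable leaf. Both $\mathcal L_t$ and multiplication by a nonnegative continuous function act continuously on patches and preserve transversality.

For a cutoff $\chi$, define
$$\Theta_t=\prod_{l=0}^{\lfloor t\rfloor}\chi\circ\phi_{t-l},\qquad \Theta^-=\prod_{l\ge0}\chi\circ\phi_{-l},\qquad \mathcal K_t\nu=\mathcal L_t(\Theta_t\nu).$$
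Thus $\mathcal K_t\nu$ is the mass that has remained near $\Lambda$.

**Proposition 5.** *There exist:*

- *a continuous $\chi:\mathbb R^d\to[0,1]$, equal to $1$ near $\Lambda$ and supported as close to $\Lambda$ as desired;*
- *a compact metric space $Y$ and a continuous family of patches $(\nu_y)_{y\in Y}$, parametrising $u$-discs in strong unstable leaves of $\Lambda$;*
- *a continuous family of finite measures $\beta^\theta$ on $Y$, with average $\bar\beta$ over $\theta$;*

*such that the following hold.*

*(a) The measure $\kappa^\theta=\int\nu_y\,\beta^\theta(dy)$ is carried by $\{\vartheta=\theta\}$. Every $x\in W^u(\Lambda)$ with $\Theta^-(x)>0$ lies in $\nu_y^+$ for some $y\in\operatorname{supp}\bar\beta$. If $\Lambda=\{p\}$, then $\kappa^\theta=\Theta^-\mu_p$.*

*(b) Let $\gamma$ be transverse, $\xi_0\in\frac12Q$ and $\gamma(\xi_0)\in W^s(\Lambda)$. Replace $\gamma$ by $\phi_{t_0}\circ\gamma$, with $t_0$ large enough. Let $N$ be a small enough compact neighbourhood of $\xi_0$. Consider patches $\nu=(\gamma,g)$ and $\nu'$ with densities supported in $N$.*

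*As $(t,\nu')\to(\infty,\nu)$, we can write*
$$\mathcal K_t\nu'=\int_\Omega\nu'_\omega\,d\omega,$$
*where $\Omega=\Omega(t,\nu')$ has bounded mass and the $\nu'_\omega$ are patches with $(\nu_\omega')^+\subset\phi_t((\nu')^+)$. There are $y_\omega\in Y$ and uniformly bounded $c_\omega\ge0$ such that*
$$\sup_\omega\operatorname{dist}(\nu'_\omega,c_\omega\nu_{y_\omega})\to0,\qquad \int_\Omega c_\omega\,a(y_\omega)\,d\omega-\beta_t(a)\to0\quad(a\in C(Y)).\tag{5}$$
*Here $\beta_t=\int\beta^{\theta+t}\,b_0(d\theta)$, for a finite measure $b_0$ depending on $\nu$.*

*If $g(\xi_0)>0$, then $b_0\ne0$. If $\gamma(\xi_0)\in\Lambda$ and $\gamma$ parametrises a disc in its strong unstable leaf, then $b_0$ is a multiple of a Dirac mass.*

*Proof.* **Step 1: the objects.** Choose successively $\delta\gg\eta\gg\epsilon$. Take $\chi$ supported within $\eta$ of $\Lambda$ and equal to $1$ within $\eta/2$. Take a finite $\eta$-dense set of points $q\in\Lambda$. Take continuous $\psi_q\ge0$, supported within $3\eta$ of $q$, with sum $1$ on $\operatorname{supp}\chi$.

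Use the coordinates $q+E^u(q)\oplus E^{cs}(q)$. A *$q$-plaque* is a $C^1$ graph of slope at most $1/10$ over the closed $\delta$-ball of $E^u(q)$. The disc $W^{cs}_{C\delta}(q)$ is a graph of small slope in the other direction, so it meets a plaque at most once. A plaque that meets $\operatorname{supp}\psi_q$ also meets $W^{cs}_{C\eta}(q)$.

For $y\in\bar B_q$, let $D_y$ be the $q$-plaque through $y$ in $W^u_{C\delta}(y)$. Choose $h_q\in C_c(B_q,[0,1])$ equal to $1$ on $W^{cs}_{\delta/2}(q)\cap\Lambda$. Put
$$Y=\bigsqcup_q\bar B_q,\qquad \nu_y=\psi_q\,\Theta^-\Delta(y,\cdot)\,\mathrm{vol}_{D_y},\qquad \beta^\theta|_{\bar B_q}=h_q\beta_q^\theta,$$
using the graph parametrisation of $D_y$. Only boundedly many factors of $\Theta^-$ differ from $1$ on these plaques, so $\nu_y$ is continuous in $y$.

Let $\Theta^-(x)>0$, and choose $q$ with $\psi_q(x)>0$. The backward orbit of $x$ stays within $C\eta$ of $\Lambda$. By (F2) and (F1), $x\in D_y$ for some $y\in W^{cs}_{\delta/2}(q)\cap\Lambda$. This $y$ lies in $\operatorname{supp}\bar\beta$, and $x\in\nu_y^+$. The rest of (a) is immediate.

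**Step 2: slicing.** Choose a $u$-dimensional subspace $F$ of the parameter space such that $D\gamma(\xi_0)F$ is complementary to $E^{cs}$. By (F2) and (F3), for large $t_0$ the point $x_0=\gamma(\xi_0)$ lies in $W^s_\epsilon(p)$ for some $p\in\Lambda$, and $(x_0,D\gamma(\xi_0)F)$ is $\epsilon$-close to $\hat\Lambda$.

Fix a small ball $F_0\subset F$ about $0$. For small $v\in F^\perp$ and $\gamma'$ near $\gamma$, the slice $D=\gamma'(\xi_0+v+F_0)$ is an embedded graph whose tangent planes are $2\epsilon$-close to $\hat\Lambda$. For small $N$, Fubini gives
$$\nu'=\int\tilde g\,\mathrm{vol}_D\,dv,$$
with $\tilde g$ continuous and supported away from $\partial D$.

By transversality there is $\delta'>0$ with the following property. For every $z$ in the closure of $A=W^u_{\delta'}(p)\cap\Lambda$, the slice $D$ meets $W^{cs}_\delta(z)$ in exactly one point $x_z$. This point lies in $W^{cs}_{2\epsilon}(z)$ and away from $\partial D$. Thus
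$$x_z\in W^s_{C\epsilon}(\hat z),\qquad \hat z=\phi_{\sigma(z)}z,\qquad|\sigma(z)|\le C\epsilon .$$
For an equilibrium we take $\sigma=0$. Both $x_z$ and $\sigma(z)$ are continuous in $(z,v,\gamma')$, and $z\mapsto x_z$ is injective by (F1).

The local leaves $W^u(p)$ and $W^{cs}(p)$ meet only at $p$. By compactness we may therefore shrink $N$ so that some neighbourhood $U$ of $\gamma(N)$ satisfies
$$z\in W^u_\delta(p)\cap\Lambda,\quad W^{cs}_\delta(z)\cap U\neq\emptyset\quad\Longrightarrow\quad z\in W^u_{\delta'/2}(p).\tag{6}$$

**Step 3: decomposition into plaques.** Let $t$ be large. Suppose that $x\in D$ is away from $\partial D$, and that its orbit stays within $C\eta$ of $\Lambda$ until time $t$. Suppose also that $\phi_tx\in\operatorname{supp}\psi_q\cup W^{cs}_{2\delta}(q)$. Then $\phi_tD$ contains a $q$-plaque through $\phi_tx$, and its points $\phi_tx'$ satisfy
$$|\phi_sx'-\phi_sx|\le Ce^{-\lambda(t-s)}|\phi_tx'-\phi_tx|\qquad(0\le s\le t).\tag{7}$$

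This is the usual graph transform argument. Take a curve of length at most $C\delta$ in $\phi_tD$ starting at $\phi_tx$. As long as its preimages stay near $\Lambda$, (F3) contracts them exponentially. By continuation along the curve, they do stay near $\Lambda$, and they miss $\partial D$. The tangent planes have small slope by (F3), which gives the graph.

For $z\in A$ with $y_z:=\phi_t\hat z\in B_q$, apply this to $x_z$ and call the plaque $D_{t,z}$. Two $q$-plaques in the embedded manifold $\phi_tD$ either coincide or are disjoint. Each meets $W^{cs}_{2\delta}(q)$ at most once. So distinct $z$ give disjoint plaques.

We claim that the plaques with $h_q(y_z)=1$ carry all of $\psi_q\mathcal K_t(\tilde g\,\mathrm{vol}_D)$. Let $\tilde g(x)\Theta_t(x)\psi_q(\phi_tx)>0$. The plaque through $\phi_tx$ meets $W^{cs}_{C\eta}(q)$ at a point $\phi_tx'$. By (7), $x'\in U$, and the entire forward orbit of $x'$ stays within $C\eta$ of $\Lambda$.

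By (F2) and (F1), $x'\in W^{cs}_\delta(z)$ for some $z\in W^u_\delta(p)\cap\Lambda$. By (6), $z\in A$ and $x'=x_z$. Finally, $y_z$ is exponentially close to $\phi_tx'$ along a stable leaf, so $y_z\in W^{cs}_{\delta/2}(q)$. This proves the claim.

Let $\Omega$ be the set of triples $\omega=(v,q,z)$ with $y_z\in B_q$. Give it the measure $dv$ times the weights $h_q(y_z)e^{S_{t+\sigma(z)}V(z)}$. Its mass is bounded by (3). The required decomposition holds with
$$\nu'_\omega=e^{-S_{t+\sigma(z)}V(z)}\,\psi_q\,\mathcal K_t(\tilde g\,\mathrm{vol}_D)\big|_{D_{t,z}},\qquad y_\omega=y_z .$$

**Step 4: convergence of the plaques.** Define $\hat V(x,E)$ like $V$, with $E$ in place of $E^u$. It is locally Hölder. The density of $\nu'_\omega$ at $\phi_tx$, with respect to plaque volume, is
$$\psi_q(\phi_tx)\,\Theta_t(x)\,\tilde g(x)\,e^{-S_{\sigma(z)}V(z)}\exp\int_0^t\big[\hat V(\hat\phi_s(x,T_xD))-V(\phi_s\hat z)\big]ds.\tag{8}$$
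By (7),
$$|\phi_sx-\phi_s\hat z|\le C\epsilon e^{-\lambda s}+C\delta e^{-\lambda(t-s)}.\tag{9}$$
By (F3), after decreasing $\lambda$, the integrand in (8) is therefore $O(e^{-\lambda s}+e^{-\lambda(t-s)})$.

Take any sequence with $t\to\infty$ and $\nu'\to\nu$, and any choice of $\omega$ and $x$ along it. Pass to a subsequence on which $q$ is fixed, $v$ and $z$ converge, $y_z\to y$, and $\hat\phi_t(x,T_xD)\to(x_*,E_*)$.

By (9), $|\phi_{-s}x_*-\phi_{-s}y|\le C\delta e^{-\lambda s}$ for all $s\ge0$. Hence $x_*\in D_y$. The backward orbit of $(x_*,E_*)$ stays near $\hat\Lambda$, so the last estimate of (F3) forces $E_*=E^u(x_*)$. At the initial end, $|x-x_z|\to0$ by (7).

By (9), all but a bounded number of final factors of $\Theta_t(x)$ equal $1$. So $\Theta_t(x)\to\Theta^-(x_*)$. Split the integral in (8) at $t/2$ and apply dominated convergence to each half. Then (8) tends to $G(z)\,\psi_q(x_*)\Theta^-(x_*)\Delta(y,x_*)$, where
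$$G(z)=\tilde g(x_z)\exp\Big(-S_{\sigma(z)}V(z)+\int_0^\infty\big[\hat V(\hat\phi_s(x_z,T_{x_z}D))-V(\phi_s\hat z)\big]ds\Big).$$
The function $G$ is continuous in $(z,v,\nu')$, and lies in $C_c(A)$ by (6).

Since the sequence was arbitrary, the graphs, their tangent planes and their densities converge uniformly. This is the first part of (5), with $c_\omega=G(z)$.

Lemma 4 and dominated convergence in $v$ give the second part, with
$$b_0=\int(\vartheta(p)+\sigma)_*(G\,m^u)\,dv$$
computed at $\nu'=\nu$. If $g(\xi_0)>0$, then $G>0$ near $(z,v)=(p,0)$, so $b_0\ne0$. For a disc in the strong unstable leaf of $x_0\in\Lambda$, take $p=x_0$. Then $\sigma=0$, and $b_0$ is carried by $\vartheta(p)$. ∎

## 4. Induction along the heteroclinic graph

Fix the objects of Proposition 5 for each basic set, with $\operatorname{supp}\chi$ disjoint from the other basic sets. Put $\zeta=1-\chi\circ\phi_1$, which vanishes near the basic set.

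If $i\to j$, a connecting orbit contains a point with $\Theta^-=1$ and $\zeta>0$ for the objects of $\Lambda_i$. So Proposition 5(a) gives
$$(\zeta\nu_y)^+\cap W^s(\Lambda_j)\neq\emptyset\quad\text{for some }y\in\operatorname{supp}\bar\beta.\tag{10}$$

Call a set $J$ of indices *closed* if $i\in J$ and $i\to j$ imply $j\in J$. Put $O_J=W^s(\infty)\cup\bigcup_{j\in J}W^s(\Lambda_j)$. By (H2), a nonempty closed $J$ has a *top* element $i$, meaning one with no predecessor in $J$. Then $J\setminus\{i\}$ is closed.

**Lemma 6.** *(a) If $J$ is closed, $O_J$ is open. Points of $W^s(\Lambda_i)$ close enough to $\Lambda_i$ have their forward orbits in any prescribed neighbourhood of $\Lambda_i$.*

*(b) If $\nu$ is transverse, $\nu^+$ meets $W^s(\Lambda_i)$ and $i\to j$, then $\nu^+$ meets $W^s(\Lambda_j)$. Consequently $I$ is closed and $\to$ is transitive.*

*Proof.* (a) We induct on $|J|$; the empty case is (H1). Let $i$ be a top element, $J'=J\setminus\{i\}$, and $U$ a small compact neighbourhood of $\Lambda_i$.

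Suppose points $x_n\notin O_{J'}$ tend to $\Lambda_i$ and have forward orbits leaving $U$. Their first exit times tend to infinity. So a limit of their exit points lies in $\partial U$ and has its backward orbit in $U$. By (F2), it belongs to $W^u(\Lambda_i)\setminus\Lambda_i\subset O_{J'}$. This is impossible, since $O_{J'}$ is open and invariant.

Hence every point close enough to $\Lambda_i$ either lies in $O_{J'}$, or stays in $U$ and lies in $W^s(\Lambda_i)$. Both assertions follow, since every index is a top element of some closed set.

(b) Localise $\nu$ so that Proposition 5(b) applies with $b_0\neq0$. Take $y$ as in (10), and a bump function $a\ge0$ supported very near $y$ with $a(y)>0$. The time average of $\beta_t(a)$ is $|b_0|\bar\beta(a)>0$.

By (5), for arbitrarily large $t$ there is $\omega$ with $y_\omega\in\operatorname{supp}a$ and $c_\omega$ bounded away from zero. The transverse intersection (10) persists for the corresponding patch. Hence $\phi_t(\nu^+)$ meets $W^s(\Lambda_j)$, and so does $\nu^+$. For the last assertion, apply this to $n^0$ and to unstable discs. ∎

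Now subtract $P$ from $r$. Then $P_i\le0$ on $I$, critical means $P_i=0$, and $r_\infty<0$. Rescale time in the linear problem so that the countable group generated by the numbers $1/\tau_i$ contains no nonzero integer.

For closed $J\subset I$, define $k(J)$ and the winners of $J$ using critical chains in $J$. Put $k(J)=0$ if there are none. Winners of $J$ have no critical successor. The measures $\mu^\theta$ for critical indices without critical successors are constructed in Case 2 below, together with the properties in Theorem 1(i). Write $\mu[b]=\int\mu^\theta\,b(d\theta)$, and let $R_t$ be translation of phases by $t$.

A **$J$-datum** is a transverse patch $\nu=(\gamma,g)$ together with a compact set $K$ such that $\operatorname{supp}g\subset K\subset\frac12Q$ and $\gamma(K)\subset O_J$. Perturbations $\nu'$ of a datum always have densities supported in $K$. They need not be transverse.

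**Proposition 7.** *Let $J\subset I$ be closed and $\nu$ a $J$-datum.*

*(a) If $k(J)=0$, there are $C,c>0$ with $|\mathcal L_t\nu'|\le Ce^{-ct}$ for all $t\ge0$ and all $\nu'$ near $\nu$.*

*(b) If $k(J)\ge1$, there is a finite measure $b(\nu)$ on the phases of the winners of $J$ such that*
$$t^{1-k(J)}\mathcal L_t\nu'-\mu[R_tb(\nu)]\to0\qquad\text{as }(t,\nu')\to(\infty,\nu).$$

*(c) If a critical chain of length $k(J)$ in $J$ runs from $i_1$ to $j$, and $\nu^+$ meets $W^s(\Lambda_{i_1})$, then $b(\nu)(\mathbb T_j)>0$.*

*Proof.* We first record consequences of (b). The $\mu^\theta$ are carried by disjoint phase fibres, and their masses are bounded below. So $b\mapsto\mu[b]$ is injective and $|b|\le C|\mu[b]|$. There are arbitrarily large $t$ with $R_t$ arbitrarily close to the identity. Hence $b(\nu)$ is unique, additive and homogeneous in the density.

It is also continuous in $\nu$. Indeed, given data $\nu_n\to\nu$, choose such times $t_n$ so large that (b) is accurate for $\nu_n$, and compare with (b) at $\nu$. This gives $\mu[b(\nu_n)]\to\mu[b(\nu)]$, and hence $b(\nu_n)\to b(\nu)$.

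We induct on $|J|$. For $J=\emptyset$, (a) follows from (H1) and $r_\infty<0$. Otherwise let $i$ be a top element, and put
$$J'=J\setminus\{i\},\qquad J_*=\{j:i\to j\},\qquad k_*=k(J_*).$$
Both sets are closed. The induction hypothesis handles $J'$-data. They are negligible if $k(J')<k(J)$, and otherwise the winners of $J'$ are winners of $J$.

By a partition of unity in $Q$, it therefore suffices to prove (a) and (b) when $K$ lies in a small neighbourhood of some $\xi_0$ with $\gamma(\xi_0)\in W^s(\Lambda_i)$. Applying $\mathcal L_{t_0}$ only rotates the answer, so we may assume that Proposition 5(b) applies.

**Estimates for the exiting mass.** Since $W^u(\Lambda_i)\setminus\Lambda_i\subset O_{J_*}$, each $c\zeta\nu_y$ is a $J_*$-datum. For its set $K$ we take a small neighbourhood in $\frac12Q$ of the preimage of $\operatorname{supp}\zeta$. Then $\zeta\nu''$ is an allowed perturbation whenever $\nu''$ is near $c\nu_y$.

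Apply the induction hypothesis on the compact family of pairs $(c,y)$, and use (5). There is $L_0\ge1$ such that, for $s\ge L_0$, $l\ge1$ and $\nu'$ near $\nu$,
$$|\mathcal K_s\nu'|\le Ce^{P_is},\qquad|\mathcal L_l(\zeta\mathcal K_s\nu')|\le Ce^{P_is}\alpha_l.\tag{11}$$
Here $\alpha_l=l^{k_*-1}$ if $k_*\ge1$, and $\alpha_l$ decays exponentially if $k_*=0$.

The set $\Sigma=K\cap\gamma^{-1}(W^s(\Lambda_i))=K\setminus\gamma^{-1}(O_{J'})$ is compact. By Lemma 6(a), with $t_0$ large and $K$ small, forward orbits from $\gamma(\Sigma)$ stay in the interior of $\{\chi=1\}$.

For integers $L\ge L_0$, choose a decreasing sequence of continuous cutoffs $h_L:Q\to[0,1]$ equal to $1$ near $\Sigma$. Take their supports so small that $\Theta_s\circ\gamma'=1$ on $\operatorname{supp}h_L$ for $s\le L+1$ and $\gamma'$ close enough to $\gamma$.

Then $(1-h_L)\nu$ is a $J'$-datum. The remaining part $\nu'_L=h_L\nu'$ satisfies (11) with the same constants, by positivity. Telescoping the identity $\Theta_s-\Theta_{s+1}=\Theta_s\cdot\zeta\circ\phi_s$ gives
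$$\mathcal L_t\nu'_L=\mathcal K_t\nu'_L+\sum_{1\le l\le t-L}\mathcal L_l\big(\zeta\,\mathcal K_{t-l}\nu'_L\big).\tag{12}$$

**Case 1: $P_i<0$.** If $k(J)=0$, then (11) and (12) give exponential decay. Otherwise $k(J')=k(J)$, and they give
$$\limsup_{(t,\nu')\to(\infty,\nu)}t^{1-k(J)}|\mathcal L_t\nu'_L|\le Ce^{P_iL}.$$
The measures $b((1-h_L)\nu)$ increase with $L$. They are bounded, by this estimate for one fixed $L$. Letting $L\to\infty$ shows that their limit satisfies (b).

In the two remaining cases we fix $L$, and take $b_0$ and $\beta_s$ from Proposition 5(b) applied to $h_L\nu$.

**Case 2: $P_i=0$ and $k_*=0$.** Define
$$\mu^\theta=\kappa^\theta+\sum_{l\ge1}\mathcal L_l(\zeta\kappa^{\theta-l}).$$
By induction the series converges geometrically in mass, uniformly in $\theta$. So $\mu^\theta$ is finite, continuous in $\theta$, and carried by $W^u(\Lambda_i)\cap\{\vartheta=\theta\}$. Apply (5) to each term of (12), with domination from (11). This gives
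$$\mathcal L_t\nu'_L-\mu[R_tb_0]\to0.\tag{13}$$
This proves (b), since this part is negligible if $k(J)>1$.

We check the other properties of $\mu^\theta$. Apply (13) to an unstable disc for which $b_0$ is a nonzero point mass, at $\theta_0$ say. The semigroup property gives $\mathcal L_s\mu^{\theta_0+t}-\mu^{\theta_0+t+s}\to0$ as $t\to\infty$. This expression is periodic in $t$, so it vanishes. By Proposition 5(a), some $\kappa^\theta$ is nonzero. Hence every $\mu^\theta$ is nonzero.

For an equilibrium $p$, a change of variables gives $\mathcal L_t\mu_p=\mu_p$. Since $\zeta\Theta^-=\Theta^--\Theta^-\circ\phi_1$, the series telescopes to $\lim_l(\Theta^-\circ\phi_{-l})\mu_p=\mu_p$.

**Case 3: $P_i=0$ and $k_*\ge1$.** Let $b_y=b(\zeta\nu_y)$, computed for $J_*$. It is continuous in $y$. Fix a bounded continuous $\psi$. The functions $y\mapsto\mu[R_lb_y](\psi)$, $l\ge1$, form a precompact subset of $C(Y)$, so the second limit in (5) is uniform over them.

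Combine (5) with the induction hypothesis. As $l,s\to\infty$ and $\nu'\to\nu$,
$$l^{1-k_*}\mathcal L_l(\zeta\mathcal K_s\nu'_L)(\psi)=\mu[R_{l+s}\Gamma(s)](\psi)+o(1),\qquad \Gamma(s)=\int R_{-s}b_y\;\beta_s(dy).\tag{14}$$

Tested against a continuous function, $\Gamma(s)$ is a continuous function of the residues of $s$ modulo the periods $\tau_j$. It is therefore a uniform limit of trigonometric polynomials whose nonzero frequencies are not integers. Let $\bar\Gamma$ be its time average. Summation by parts, frequency by frequency, gives
$$t^{-k_*}\sum_{1\le l\le t-L}l^{k_*-1}\,\Gamma(t-l)\to\bar\Gamma/k_* .$$
This limit is uniform over the precompact family of test functions $\theta\mapsto\mu^{\theta+t'}(\psi)$, $t'\in\mathbb R$.

By (11), the first term of (12), and the terms with $l$ or $t-l$ bounded, are $o(t^{k_*})$. Summing (14) therefore yields
$$t^{-k_*}\mathcal L_t\nu'_L-\mu[R_t\bar\Gamma/k_*]\to0.$$
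If $k_*+1<k(J)$, this part is negligible. Otherwise $k_*+1=k(J)$, and the winners of $J_*$ are winners of $J$. This proves (b). Note also that
$$\bar\Gamma(\mathbb T_j)=|b_0|\int b_y(\mathbb T_j)\,\bar\beta(dy).\tag{15}$$

**Positivity.** By additivity we may localise near a point $\xi_0$ with $g(\xi_0)>0$ and $\gamma(\xi_0)\in W^s(\Lambda_{i_1})$. If $i_1\ne i$, the chain lies in $J'$ and induction applies.

If $i_1=i$, then $b_0\ne0$. For a chain of length one, (13) proves (c). For a longer chain $i\to i_2\to\dots\to j$, apply (10) to $i_2$. By induction, $b_y(\mathbb T_j)>0$ for some $y\in\operatorname{supp}\bar\beta$. By continuity, (15) is positive. ∎

## 5. Conclusions

**Proof of Theorem 1.** By Lemma 6 and (H4), $I$ is closed and $n^0$ is an $I$-datum. Proposition 7 and the construction in Case 2 give (i) and (ii), after undoing the normalisations.

The mass $|M_t|$ lies between two positive constants, and $|\mathcal L_tn^0|=t^{k-1}e^{Pt}(|M_t|+o(1))$. For $P\le0$, (1) gives $\rho\to0$. For $P>0$, dominated convergence gives
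$$1+\int_0^t|\mathcal L_sn^0|\,ds=t^{k-1}e^{Pt}\Big(\int_0^\infty e^{-Ps}|M_{t-s}|\,ds+o(1)\Big),$$
and (iii) follows from (1). If no winner is cyclic, $M_t$ is constant, which gives the first part of (iv).

Suppose all winners are repelling equilibria. They have no predecessors, so $k=1$ and they are the only critical sets. Write $n^0=n_*+\sum_pn_p$ with nonnegative continuous terms, where $n_p$ is supported near the winner $p$ and $n_*$ vanishes near all winners. Proposition 7(a) gives $e^{-Pt}|\mathcal L_tn_*|\to0$. Since $\mu_p$ is finite, dominated convergence gives
$$e^{-Pt}\mathcal L_tn_p=\Big(\frac{n_p}{\Delta(p,\cdot)}\circ\phi_{-t}\Big)\mu_p\to n^0(p)\,\mu_p\quad\text{in }L^1.\qquad∎$$

**Proof of Corollary 2.** Hypotheses (H1)–(H4) hold, and $I$ contains every zero. We have $k=2$ if there is an adjacent critical pair, and $k=1$ otherwise. For $P>0$, it only remains to identify the weights in Theorem 1(ii).

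On $W^u(p)$, the density of $e^{-Pt}\mathcal L_tn^0$ is $\bar n_p\cdot(n^0/\bar n_p)\circ\phi_{-t}$. It tends locally uniformly to $n^0(p)\bar n_p$.

Next let $\psi\in C_c(W^s(q))$, and parametrise one component of $W^s(q)\setminus\{q\}$ by $x=\phi_sx_0$. Its contribution to $e^{-Pt}\mathcal L_tn^0(\psi)$ is
$$\int_{\mathbb R}G(s)H(s+t)\,ds,\qquad G(s)=(n^0\ell_q|f|)(\phi_sx_0),\quad H(s)=(\psi/\ell_q)(\phi_sx_0).$$
The function $H$ vanishes near $-\infty$ and tends to $\psi(q)$ at $+\infty$. Along the orbit, $\ell_q|f|$ has logarithmic derivative $P-r+f'$. So $G$ is integrable unless the other end of the component is a critical zero $p$, in which case $G(-\infty)=n^0(p)c_{pq}$.

In the first case the integral tends to $\psi(q)\int G$. In the second it equals $t\,n^0(p)c_{pq}\psi(q)+o(t)$. These are the stated weights.

If $P\le0$, there is a single zero $p$, and it is unstable. The density of $\mathcal L_tn^0$ is then locally bounded uniformly in $t$. The denominator in (1) diverges because $r>0$. Since $\rho$ is bounded and $r\to0$ at infinity, $\int rn\to0$. The equation $\dot\rho=\int rn-\rho^2$ gives $\rho\to0$. ∎

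**Proof of Corollary 3.** Reflecting one coordinate if necessary, assume $f$ is cooperative. Every bounded forward orbit converges to an equilibrium [Hi], so (H1) holds. There is a sink, since the other stable sets have zero area. Hence $P>0$.

At a saddle, Perron–Frobenius shows that the unstable eigenvector has nonzero entries of the same sign, and the stable eigenvector has entries of opposite signs. The velocity $v=f(\phi_tx)$ solves the cooperative system $\dot v=Df\,v$, which preserves the cones $\pm[0,\infty)^2$. So an orbit leaving a saddle keeps its velocity in one of these cones, and cannot converge to a saddle.

Every connecting orbit therefore starts at a repelling equilibrium or ends at a sink. This gives (H2) and (H3), and Theorem 1(iv) applies. ∎

**Transversality cannot be dropped.** Take
$$f(x,y)=\big(x-x^3,\ (2x^2-1)y-y^3\big),$$
slowed down by a positive factor outside $[-2,2]^2$ to make it globally Lipschitz. On the invariant square $[-1,1]^2$, let $r=3-2y^2$ and $n^0>0$.

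The equilibria are the saddles $(0,0)$ and $(\pm1,0)$, each with unstable eigenvalue $1$, and the four sinks $(\pm1,\pm1)$. Hypotheses (H1), (H2) and (H4) hold, and (2) gives $P=2$. Only (H3) fails, along the $x$-axis.

Fix $t$, and start from $0<x_0\le e^{-t/2}$ and $|y_0|\le1/10$. Then $x(s)\le\min(1,e^{s-t/2})$. So $\int_0^s(2x^2-1)\le1$ for $s\le t$, and $|y(s)|\le e/10$. Thus $r\ge2.85$ on these orbit segments, and $|\mathcal L_tn^0|\ge c\,e^{2.35\,t}$. By (1),
$$\liminf_{t\to\infty}\frac1t\int_0^t\rho\ \ge\ 2.35>P.$$
So the conclusion of Theorem 1(iii) fails.
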